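\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\B}{B(\Omega,\A)}
\newcommand{\eps}{\varepsilon}
\newcommand{\dir}[1]{\smallskip\noindent$\bullet$ [#1]}
\numberwithin{equation}{section}

\newtheorem{myth}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Put-Call Parity at a single strike and Choquet pricing rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bastianello, Chateauneuf and Cornet proved that a monotone pricing rule is a Choquet integral if and only if the Put-Call Parity holds at all strikes. We show that one strike per underlying suffices: if the bond is frictionless and extra cash always costs more, the parity is needed only at the money. The result extends to incomplete markets and, up to two bubble terms, to unbounded payoffs. For positively homogeneous rules, the single strike may be chosen anywhere strictly inside the range of the underlying. A list of strikes common to all underlyings suffices if and only if it lies in no grid $h\Z$. Finally, monotonicity can be replaced by one-sided differentiability of call prices in the strike, which yields signed Choquet integrals beyond bounded variation. It cannot be replaced by the absence of arbitrage.

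\medskip\noindent
{\sc Keywords:} Choquet pricing, Put-Call Parity, At-the-money options, Incomplete markets, Market frictions.

\medskip\noindent
{\sc JEL Classification Number:} G12, G13, D81.
\end{abstract}

\section{Introduction}

In a market with frictions, the cost of a portfolio need not be the sum of the costs of its components. One can then ask which replication identities are still reflected in prices, and how much each of them says about the pricing rule. The best studied case is the parity between calls and puts of Stoll \cite{Stoll}. Chateauneuf, Kast and Lapied \cite{CKL} proposed to model frictions by Choquet integrals. Cerreia-Vioglio, Maccheroni and Marinacci \cite{CMM} showed that these are exactly the monotone and translation invariant rules that satisfy the Put-Call Parity (PCP). Bastianello, Chateauneuf and Cornet \cite[Theorem 1]{BCC} then removed translation invariance from the hypotheses.

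These characterizations impose the parity at a continuum of strikes for each underlying. Their proofs rest on the theorems of Greco \cite{Greco} and Schmeidler \cite{Schmeidler}, and use the freedom to cut a payoff at any level. The same freedom is assumed in the non-monotone theory: see Couceiro and Marichal \cite{CM} for finite state spaces, and Murofushi, Sugeno and Machida \cite{MSM} and Cerreia-Vioglio, Maccheroni, Marinacci and Montrucchio \cite{CMMM12,CMMM15} for functionals of bounded variation. Recent work of Cornet \cite{Cornet} and Cornet and Pint\'er \cite{CP} determines when a possibly non-monotone Choquet rule is arbitrage free. Here we ask how many strikes are needed to obtain the Choquet form in the first place. The question matters because exchanges list few strikes, and trading concentrates near the money.

Our main result, Theorem \ref{th:ATM}, requires the parity at one strike only, the forward price of the underlying. The PCP equates two numbers, the cost of a long call with a short put and the value of a forward contract. In one formulation, the theorem says that a monotone rule is a Choquet integral as soon as these two numbers \emph{vanish together}. Theorem \ref{th:markets} extends the result to every market that contains the bond and is closed under the writing of options. Digital options need not be traded and payoffs need not be bounded.

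We then consider two other ways of selecting strikes. Theorem \ref{th:one} shows that if prices of bets are proportional to the stake, then one arbitrary interior strike per underlying is enough. Theorem \ref{th:listed} identifies all the fixed lists of strikes that are enough. Two strikes with an irrational ratio form such a list, and a single fixed strike never does.

Section \ref{sec:nomon} removes monotonicity. On every infinite $\sigma$-algebra there is an arbitrage-free rule that satisfies PCP and is not a Choquet integral (Proposition \ref{prop:AF}). Theorem \ref{th:nomon} restores the representation, without assuming continuity in the payoff or bounded variation, when call prices have one-sided derivatives in the strike. None of our proofs uses the representation theorems mentioned above.

Section \ref{sec:model} sets up the model, Section \ref{sec:few} treats monotone rules, Section \ref{sec:nomon} treats general ones, and Section \ref{sec:concl} concludes. The Appendix contains the proofs.

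\section{The Model}\label{sec:model}

We use the two-date model of \cite{BCC}. The set $\Omega$ of states carries a $\sigma$-algebra $\A\neq\{\emptyset,\Omega\}$, and $\B$ is the space of bounded measurable functions, called \emph{claims}. A claim is \emph{simple} if it takes finitely many values. A real number $k$ also denotes the riskless claim $k\one_\Omega$. A \emph{pricing rule} is a map $f:\B\to\R$ that is not identically zero. Thus $f(x)$ is the ask price of $x$ and $-f(-x)$ is its bid price. We say that $f$ is
\begin{itemize}
\item \emph{Monotone} if $x\ge y$ implies $f(x)\ge f(y)$;
\item \emph{Translation Invariant} if $f(x+t)=f(x)+tf(1)$ for all $x$ and all $t\in\R$;
\item \emph{Cash-Regular} if $f(t)=tf(1)$ for all $t\in\R$, and $f(x+t)>f(x)$ for all $x$ and all $t>0$;
\item \emph{Proportional on Bets} if $f(a\one_A)=af(\one_A)$ and $f(-a\one_A)=af(-\one_A)$ for all $a\ge0$ and $A\in\A$.
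\end{itemize}
A monotone pricing rule with $f(t)=tf(1)$ for all $t$ has $f(1)>0$, since $f\ne0$. For monotone rules, cash-regularity is therefore weaker than translation invariance.

A \emph{game} is a function $v:\A\to\R$ with $v(\emptyset)=0$. It is a \emph{capacity} if $A\subseteq A'$ implies $v(A)\le v(A')$. The Choquet integral is
\begin{equation}\label{eq:choquet}
\int^C x\,dv=\int_0^{\infty}v(x\ge t)\,dt+\int_{-\infty}^0\big(v(x\ge t)-v(\Omega)\big)\,dt,
\end{equation}
whenever both integrals exist. A \emph{Choquet pricing rule} is a pricing rule of this form with $v$ a capacity.

The call and the put on $x$ with strike $k\in\R$ are $c_{x,k}=(x-k)^+$ and $p_{x,k}=(k-x)^+$. We say that \emph{the parity holds at $(x,k)$} if
\begin{equation}\label{eq:P}\tag{P}
f(x)=f(c_{x,k})+f(-p_{x,k})+f(k).
\end{equation}
The PCP of \cite{CMM,BCC} is \eqref{eq:P} for all $x$ and all $k\ge0$. We allow negative strikes because claims may be negative. This adds nothing to PCP, which implies \eqref{eq:P} at every real strike. For monotone rules, PCP also implies cash-regularity. Both facts are in Lemma \ref{lem:group}.

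\section{Characterization of pricing rules through few strikes}\label{sec:few}

\subsection{At-the-Money Parity}

Let $f$ be cash-regular. The \emph{forward price} of $x$ is $F(x)=f(x)/f(1)$, and options with this strike are \emph{at the money}. At this strike \eqref{eq:P} says that the ask price of the call equals the bid price of the put:
\begin{equation}\label{eq:ATM}\tag{ATM}
f(c_{x,F(x)})+f(-p_{x,F(x)})=0\quad\text{for every claim }x.
\end{equation}

\begin{myth}\label{th:ATM}
For a monotone pricing rule $f:\B\to\R$, the following are equivalent.
\begin{itemize}
\item[(i)] $f$ is cash-regular and satisfies \eqref{eq:ATM};
\item[(ii)] for all $x$ and all $k\in\R$, $\ f(c_{x,k})+f(-p_{x,k})=0$ if and only if $f(x)=kf(1)$;
\item[(iii)] $f$ is a Choquet pricing rule.
\end{itemize}
\end{myth}
\begin{proof} See Appendix \ref{app:ATM}. \end{proof}

Since monotonicity and PCP imply $(i)$, this contains Theorem 1 of \cite{BCC}. Note that adding cash to the underlying does not produce new strikes. For a translation invariant rule, the parity at the strikes $\theta F(x)$ with a fixed $\theta\ne1$, applied to all the claims $x+t$, gives back PCP at once. At $\theta=1$ all these claims give the same equation, so \eqref{eq:ATM} is a single restriction on the options written on $x$.

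\begin{example}\label{ex:indep}
Neither half of cash-regularity can be dropped, and neither can monotonicity. Each rule below satisfies \eqref{eq:P} at $(x,f(x)/f(1))$ for all $x$, lacks exactly one of these three properties, and is not a Choquet integral.
\begin{itemize}
\item[(a)] $f(x)=\max\{x(\omega_0),x(\omega_0)/2\}$ for a fixed state $\omega_0$. Here $f(-1)\neq-f(1)$.
\item[(b)] $f(x)$ is the point of $[\inf x,\sup x]$ closest to $0$. The at-the-money call and short put both cost $0$, and $f(\one_A)=f(\one_A-1)$ for $A\neq\emptyset,\Omega$.
\item[(c)] $f(x)=\sup x+(\sup x-\inf x)^2$. The at-the-money call is the zero claim and the short put is $x-f(x)$, which costs $0$. This rule is neither monotone nor positively homogeneous.
\end{itemize}
\end{example}

Completeness of the market and boundedness of the claims can both be removed. A \emph{market} is a linear space $M$ of real measurable functions that contains the constants and contains $x^+$ whenever it contains $x$. Monotonicity, translation invariance, cash-regularity and the parities are defined on $M$ as before.

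\begin{myth}\label{th:markets}
Let $M$ be a market and let $f:M\to\R$ be monotone and cash-regular. The following are equivalent.
\begin{itemize}
\item[(i)] $f$ satisfies \eqref{eq:ATM};
\item[(ii)] the parity holds at every $(x,k)\in M\times\R$;
\item[(iii)] there is a capacity $v$ such that, for all $x\in M$, the integrals in \eqref{eq:choquet} are finite and
$$f(x)=\int^C x\,dv+\lim_{k\to+\infty}f(c_{x,k})+\lim_{k\to-\infty}f(-p_{x,k}).$$
\end{itemize}
\end{myth}
\begin{proof} See Appendix \ref{app:markets}. \end{proof}

The two limits vanish when $x$ is bounded. In general they are bubble components, of the kind that appears in the option prices of Cassese \cite{Cassese}, and they cannot be omitted. For instance, on the continuous functions on $[0,\infty)$ with finitely many affine pieces, the linear and monotone rule $f(x)=x(0)+x'(\infty)$ gives the price $1$ to every call with positive strike on $x(\omega)=\omega$.

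\subsection{Parity at one arbitrary strike}

In the next result the strike may depend on the underlying in any way. Neither continuity nor translation invariance is assumed.

\begin{myth}\label{th:one}
For a monotone pricing rule $f:\B\to\R$, the following are equivalent.
\begin{itemize}
\item[(i)] $f$ is proportional on bets, and for each non-constant simple claim $x$ there is some $k\in(\min x,\max x)$ such that the parity holds at $(x,k)$;
\item[(ii)] $f$ is a Choquet pricing rule.
\end{itemize}
\end{myth}
\begin{proof} See Appendix \ref{app:one}. \end{proof}

Consider a monotone and positively homogeneous rule, such as a super-replication price. Either the parity holds for all claims and all strikes, or there is a non-constant simple claim for which it fails at \emph{every} interior strike.

\begin{example}\label{ex:mid}
Proportionality on bets cannot be replaced by translation invariance. Let $\rho(0)=0$, $\rho(a)=a\big(\frac14+\frac1{100}\sin(2\pi\log_2a)\big)$ for $a>0$, and
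$$f(x)=\tfrac12(\sup x+\inf x)+\rho(\sup x-\inf x).$$
This rule is translation invariant, and it is monotone because $0\le\rho'\le\frac12$. As $\rho(a)=2\rho(a/2)$, the parity holds at $k=\frac12(\sup x+\inf x)$. But $f$ is not positively homogeneous, so it is not a Choquet integral. Here $k=\frac12(f(x)-f(-x))$ is the midpoint of the bid and ask prices. Hence Theorem \ref{th:ATM} becomes false if the parity is imposed at the mid forward price instead of $F(x)$.
\end{example}

\subsection{Parity at listed strikes}

Given $K\subseteq\R_+$, we say that $f$ satisfies PCP$_K$ if the parity holds at $(x,k)$ for all claims $x$ and all $k\in K$. We call $K$ \emph{non-arithmetic} if there is no $h>0$ with $K\subseteq h\Z$. An example is $\{1,\sqrt2\}$.

\begin{myth}\label{th:listed}
For $K\subseteq\R_+$, the following are equivalent.
\begin{itemize}
\item[(i)] $K$ is non-arithmetic;
\item[(ii)] every monotone pricing rule that satisfies PCP$_K$ is a Choquet pricing rule.
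\end{itemize}
If instead $K$ has at least two elements and generates the group $h\Z$, $h>0$, then every monotone pricing rule with PCP$_K$ satisfies $|f(x)-\int^Cx\,dv|\le f(h)$ for all $x$, where $v(A)=f(h\one_A)/h$.
\end{myth}
\begin{proof} See Appendix \ref{app:listed}. \end{proof}

\section{Absence of Monotonicity}\label{sec:nomon}

A natural substitute for monotonicity is the no-arbitrage condition of \cite{BCC}: $f$ is \emph{arbitrage free} if $\sum_{i=1}^nx_i\ge0$ implies $\sum_{i=1}^nf(x_i)\ge0$. This condition does not suffice, even if non-monotone games are allowed. We write $C_x(k)=f(c_{x,k})$, $k\in\R$, for the \emph{call curve} of $x$, and $\lambda$ for Lebesgue measure.

\begin{proposition}\label{prop:AF}
Let $\A$ be infinite and $\omega_0\in\Omega$. The rule $f(x)=x(\omega_0)+\lambda\big(\overline{x(\Omega)}\big)$ is arbitrage free and positively homogeneous, satisfies PCP, and has Lipschitz call curves. It is not the Choquet integral of any game.
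\end{proposition}
\begin{proof} See Appendix \ref{app:nomon}. \end{proof}

What is missing is a slightly better behavior of the call curves. Call a game $v$ \emph{regulated} if $v(A_n)$ has a finite limit for every increasing or decreasing sequence of events $(A_n)$. The limit need not be the value of $v$ at the limit event. Capacities are regulated, as are all games of bounded variation. The class is strictly larger: on $\Omega=[0,1]$ it contains $\varphi\circ\lambda$ for every continuous $\varphi$ with $\varphi(0)=0$. If $v$ is regulated, then $t\mapsto v(x\ge t)$ has finite one-sided limits everywhere, so \eqref{eq:choquet} exists for every $x\in\B$.

\begin{myth}\label{th:nomon}
Let $K\subseteq\R_+$ be non-arithmetic. For an arbitrary pricing rule $f:\B\to\R$, the following are equivalent.
\begin{itemize}
\item[(i)] $f$ satisfies PCP$_K$, and every call curve has finite left and right derivatives at every point;
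\item[(ii)] $f$ is the Choquet integral of a regulated game.
\end{itemize}
Moreover, $f$ is a Choquet pricing rule if and only if it satisfies PCP$_K$ and all its call curves are convex.
\end{myth}
\begin{proof} See Appendix \ref{app:nomon}. \end{proof}

By Proposition \ref{prop:AF}, ``at every point'' cannot be weakened to ``at almost every point''. Convexity in the strike is the usual butterfly restriction on quotes. It compares options on one underlying only, yet together with the parity it implies monotonicity across all claims.

\section{Conclusion}\label{sec:concl}

A small part of the Put-Call Parity already forces Choquet pricing. For monotone and cash-regular rules, the at-the-money parity implies the parity at all strikes, in complete and incomplete markets alike. For monotone and positively homogeneous rules any single interior strike will do, and a common list of strikes will do exactly when it is non-arithmetic. In the last case monotonicity can be exchanged for a regularity condition on call curves.

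\appendix
\section{Appendix}

\subsection{Notation and preliminary facts}

We have $-p_{x,k}=(x-k)\wedge0$, and we write $D_x(k)=f(-p_{x,k})$. For $a\le b$, the \emph{layer} of $x$ between $a$ and $b$ and its non-positive translate are
$$L_{a,b}x=(x-a)^+\wedge(b-a),\qquad N_{a,b}x=L_{a,b}x-(b-a)=\big((x-b)\wedge0\big)\vee(a-b).$$
For a translation invariant $f$, the parity at $(x,k)$ is equivalent to
\begin{equation}\label{eq:cut}
f(x)=f((x-k)^+)+f(x\wedge k).
\end{equation}
A monotone and translation invariant $f$ is Lipschitz for the sup norm with constant $f(1)$, because $x\le y+\|x-y\|_\infty$. From \eqref{eq:choquet},
\begin{equation}\label{eq:CD}
\int^Cc_{x,k}\,dv=\int_k^\infty v(x\ge t)\,dt,\qquad
\int^C(-p_{x,k})\,dv=\int_{-\infty}^k\big(v(x\ge t)-v(\Omega)\big)\,dt.
\end{equation}
These two numbers and $kv(\Omega)$ add up to $\int^Cx\,dv$. So Choquet integrals satisfy the parity at all real strikes. They are also translation invariant and positively homogeneous.

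\begin{lemma}\label{lem:group}
Let $f$ be a pricing rule, and suppose that the set $S$ of those $k\in\R$ at which the parity holds for all claims has at least two elements. Then $S$ is a subgroup of $\R$, and it equals
$$T=\{t\in\R: f(y+t)=f(y)+f(t)\text{ for all }y\}.$$
If moreover $f$ is monotone and $S$ is dense, then $S=\R$ and $f$ is translation invariant and cash-regular.
\end{lemma}
\begin{proof}
Put $H(y)=f(y^+)+f(y\wedge0)$. Then $k\in S$ means that
\begin{equation}\label{eq:H}
f(y+k)=H(y)+f(k)\quad\text{for all }y.
\end{equation}
Taking $y=0$ gives $f(0)=0$, and it follows that $T$ is a group. Let $k>k'$ be in $S$ and $d=k-k'$. By \eqref{eq:H}, $f(y+d)-f(y)$ does not depend on $y$, so $d\in T$. For $y\ge0$ we have $H(y)=f(y)$, hence $f(y+k)=f(y)+f(k)$. Any $y$ becomes non-negative after adding a multiple of $d$, so $k\in T$. Now \eqref{eq:H} gives $H=f$, and therefore $S=T$.

Let $f$ be monotone and $T$ dense. For $t\in T\cap[0,1/n]$ we have $0\le nf(t)=f(nt)\le f(1)$. Given $t\in\R$, choose $t'\le t\le t''$ with $t',t''\in T$ and $t''-t'\le1/n$. Both $f(y+t)-f(y)$ and $f(t)$ lie in $[f(t'),f(t'')]$, an interval of length at most $f(1)/n$. Hence $T=\R$. The map $t\mapsto f(t)$ is then additive and monotone, thus linear.
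\end{proof}

\subsection{Proof of Theorem \ref{th:one}}\label{app:one}

We start with this theorem because Theorem \ref{th:ATM} relies on it. Only $(i)\Rightarrow(ii)$ needs a proof. Let $v(A)=f(\one_A)$, which is a capacity, and $g(x)=f(x)-\int^Cx\,dv$. We must show that $g=0$.

\medskip\noindent\textbf{Step 1.} \emph{$g$ vanishes on claims with at most two values.}

Let $A\ne\emptyset,\Omega$, $p=f(\one_A)$ and $q=-f(-\one_{A^c})$. The parity for $\one_A$ at some $k\in(0,1)$ reads $p=(1-k)p-kq+kf(1)$, so $p+q=f(1)$. The parity for $-\one_{A^c}$ at some $-k\in(-1,0)$ reads $-q=kp-(1-k)q+kf(-1)$, so $p+q=-f(-1)$. Thus $f(t)=tf(1)$ for all $t\in\R$, and we normalize $f(1)=1$. For $x=c+a\one_A$ with $a>0$, the parity at some $c+k$ with $0<k<a$ gives
$$f(x)=(a-k)p-kq+c+k=c+ap=\int^Cx\,dv.$$

\noindent\textbf{Step 2.} \emph{If $n\ge2$ and $g$ vanishes on claims with at most $n$ values, then it vanishes on claims with $n+1$ values.}

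Fix events $\Omega\supsetneq A_1\supsetneq\dots\supsetneq A_n\ne\emptyset$ and numbers $a_2,\dots,a_{n-1}>0$ with sum $m$ (so $m=0$ if $n=2$). For $w=(s,t)\in\R_+^2$ put
$$x_w=s\one_{A_1}+\sum_{i=2}^{n-1}a_i\one_{A_i}+t\one_{A_n}.$$
Every claim with $n+1$ values has the form $x_w+c$ for some such data. Define
$$g_0(w)=g(x_w),\qquad g_1(w)=g\big(x_w-(s+m+t)\big),\qquad G(w)=\sup_{c\in\R}g(x_w+c).$$
We order $\R_+^2$ coordinatewise and write $w'<w$ if $w'\le w$ and $w'\ne w$. We need four facts.

\smallskip
(a) \emph{$G$ is finite and continuous.} The functional $\hat f(x)=\sup_c(f(x+c)-c)$ lies between $\inf x$ and $\sup x$. It is monotone and translation invariant, hence Lipschitz, and $G(w)=\hat f(x_w)-\int^Cx_w\,dv$.

\smallskip
(b) \emph{Let $w_j\to w$. If all $w_j\le w$, then $g_0(w)\ge\limsup g_0(w_j)$. If all $w_j\ge w$, then $g_1(w)\ge\limsup g_1(w_j)$.} Indeed, $x_w$ is non-decreasing in $w$, while $x_w-(s+m+t)$ is non-increasing. Moreover $f$ is monotone and the Choquet integral is continuous.

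\smallskip
(c) \emph{If $g(x_w+c)\ne0$, then this number equals $g_0(w')$ or $g_1(w')$ for some $w'<w$.} By the induction hypothesis $s,t>0$. The parity at some strike $c+k$ with $0<k<s+m+t$ gives
$$g(x_w+c)=g((x_w-k)^+)+g((x_w-k)\wedge0).$$
If $s\le k\le s+m$, both claims on the right have at most $n$ values, which is impossible as the left side is not zero. If $k<s$, the second claim has two values and the right side is $g_0(s-k,t)$. If $k>s+m$, the first has two values and the right side is $g_1(s,k-s-m)$.

\smallskip
(d) \emph{If $g_1(w)\ge\eps>0$, then $g_0(w')\ge\eps$ for some $w'\le w$.} Let $E=\{u\in\R_+^2: u\le w,\ g_1(u)\ge\eps\}$. The infimum of a non-empty chain in $E$ is the limit of a sequence from that chain, so it belongs to $E$ by (b). By Zorn's lemma, $E$ has a minimal element $u$. By (c), $g_1(u)$ equals $g_0(w')$ or $g_1(w')$ for some $w'<u$, and minimality excludes the second case.

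\smallskip
Suppose that the set $\{G\ge\eps\}$ is non-empty for some $\eps>0$. It is closed by (a), so it contains a point $w=(s,t)$ that minimizes $s+t$. By the definition of $G$, (c) and (d), there are $w_j\le w$ with $\liminf g_0(w_j)\ge\eps$. As $G\ge g_0$, every cluster point $\bar w$ of $(w_j)$ satisfies $G(\bar w)\ge\eps$ and $\bar w\le w$, hence $\bar w=w$. Thus $w_j\to w$, and $g_0(w)\ge\eps$ by (b). Now (c) gives $w'<w$ with $G(w')\ge\eps$, contradicting the choice of $w$. Therefore $g\le0$ on all claims with $n+1$ values.

The rule $f^*(x)=-f(-x)$ is also monotone and satisfies $(i)$, because its parity at $(x,k)$ is the parity of $f$ at $(-x,-k)$. By Step 1 its capacity is $v^*(A)=1-v(A^c)$. Since $\int^Cx\,dv^*=-\int^C(-x)\,dv$, we have $f^*(x)-\int^Cx\,dv^*=-g(-x)$. The argument above, applied to $f^*$, gives $g\ge0$ on claims with $n+1$ values.

\medskip\noindent\textbf{Step 3.} \emph{$g=0$.}

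By induction $g$ vanishes on simple claims. Given $x$ and $\eps>0$, take a simple $y$ with $y\le x\le y+\eps$. Both $f(x)$ and $\int^Cx\,dv$ lie between $\int^Cy\,dv$ and $\int^Cy\,dv+\eps$. \qed

\subsection{Proof of Theorem \ref{th:ATM}}\label{app:ATM}

\begin{lemma}\label{lem:TI}
Let $M$ be a market of bounded claims. If $f:M\to\R$ is monotone, cash-regular and satisfies \eqref{eq:ATM}, then it is translation invariant.
\end{lemma}
\begin{proof}
Normalize $f(1)=1$, fix $x\in M$, and write $C=C_x$ and $D=D_x$. Both functions are non-increasing, and $C\ge0\ge D$. We first observe that
\begin{equation}\label{eq:star}
\text{there are no $a<b$ with $C(a)=0$ and $f(N_{a,b}x)=0$.}
\end{equation}
Otherwise $0\le L_{a,b}x\le(x-a)^+$ would give $f(L_{a,b}x)=0=f(L_{a,b}x-(b-a))$, against cash-regularity.

Next we show that $C$ cannot equal a constant $\gamma>0$ on an interval $I=[k,k+\delta]$ with $\delta>0$. Suppose it does. For $t\in I$, \eqref{eq:ATM} applied to the underlying $(x-t)^+$ gives
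$$C(t+\gamma)+f(N_{t,t+\gamma}x)=0.$$
Both terms are non-increasing in $t$, so both are constant on $I$. Thus $C$ equals a constant $\gamma'$ on $I+\gamma$. If $\gamma'=0$, put $b=k+\delta+\gamma$ and $a=b-\min\{\delta,\gamma\}$. Then $C(a)=0$, $f(N_{k+\delta,b}x)=0$ and $N_{k+\delta,b}x\le N_{a,b}x\le0$, which contradicts \eqref{eq:star}. So $\gamma'>0$.

Iterating, we obtain intervals $I_n$ of length $\delta$ and numbers $\gamma_n>0$ with $C=\gamma_n$ on $I_n$ and $I_{n+1}=I_n+\gamma_n$. Since $C$ vanishes beyond $\sup x$, we have $\sum\gamma_n<\infty$. But once $\gamma_n\le\delta$, the intervals $I_n$ and $I_{n+1}$ meet, so $\gamma_{n+1}=\gamma_n$. The sequence is then eventually a positive constant, a contradiction.

If $C+D$ had two zeros $a<b$, then $C$ and $D$ would be constant on $[a,b]$, hence both zero there. As $(x-b)\wedge0\le N_{a,b}x\le0$, this again contradicts \eqref{eq:star}. So $C+D$ has at most one zero. Finally, \eqref{eq:ATM} applied to $x+t$ says that $f(x+t)-t$ is a zero of $C+D$. This number is therefore independent of $t$.
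\end{proof}

The next lemma concerns the equation $\psi(a)=\psi(\psi(a))+\psi(a-\psi(a))$. Cauchy equations restricted to a graph, and their link with commuting functions, were studied by Matkowski \cite{Matkowski} and Jarczyk \cite{Jarczyk}. We claim no novelty for the statement, and give a proof for completeness. We use Hausdorff's moment theorem \cite[Section VII.3]{Feller} in the following form. If non-negative numbers $u(i,j)$, indexed by integers $i,j\ge0$, satisfy
\begin{equation}\label{eq:pascal}
u(i,j)=u(i+1,j)+u(i,j+1),
\end{equation}
then $u(i,j)=\int\theta^i(1-\theta)^j\,d\mu(\theta)$ for a finite positive Borel measure $\mu$ on $[0,1]$.

\begin{lemma}\label{lem:commute}
Let $\psi,\chi:\R_+\to\R_+$ be non-decreasing, with $\psi(a)+\chi(a)=a$ for all $a$ and $\psi\circ\chi=\chi\circ\psi$. Then $\psi$ is linear.
\end{lemma}
\begin{proof}
For $a>0$ let $u_a(i,j)=\psi^i(\chi^j(a))$, where powers denote iterates. These numbers satisfy \eqref{eq:pascal}. Let $\mu_a$ be the corresponding measure, which has mass $a$. It suffices to show that the union of the supports of the $\mu_a$ is a single point $\theta_0$, since then $\psi(a)=u_a(1,0)=\theta_0a$.

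Suppose that $\beta<\alpha$, with $\alpha$ in the support of $\mu_{a'}$ and $\beta$ in that of $\mu_{a''}$. Let $a=\max\{a',a''\}$ and $u=u_a$. Choose $p\in(0,\alpha)$ and $q\in(0,1-\beta)$ with $p+q>1$ and $\log p/\log q$ rational. Then $p^r=q^s$ for some positive integers $r,s$. With $\eta=\min\{\mu_{a'}((p,1]),\mu_{a''}([0,1-q))\}>0$, we have
$$u(i,0)\ge u_{a'}(i,0)\ge\eta p^i,\qquad u(0,j)\ge u_{a''}(0,j)\ge\eta q^j.$$
Fix $N$ and consider the numbers $u(rl,s(N-l))$ for $l=0,\dots,N$. The terms of indices $l$ and $l+1$ are the images of $\chi^s(a)$ and $\psi^r(a)$ under the non-decreasing map $\psi^{rl}\circ\chi^{s(N-l-1)}$. So this finite sequence is monotone, and
$$u(rl,s(N-l))\ge\min\{u(rN,0),u(0,sN)\}\ge\eta p^{rN}=\eta p^{rl}q^{s(N-l)}.$$
By \eqref{eq:pascal}, $u$ is non-increasing in each index. Rounding $i$ and $j$ up to multiples of $r$ and $s$, we get $u(i,j)\ge\eta p^{i+r}q^{j+s}$ for all $i,j$. Iterating \eqref{eq:pascal},
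$$a=\sum_{i=0}^n\binom ni u(i,n-i)\ge\eta p^rq^s(p+q)^n\quad\text{for all }n,$$
which is impossible because $p+q>1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ATM}]
\dir{$(iii)\Rightarrow(ii)$} A Choquet pricing rule satisfies \eqref{eq:P} at all strikes, and $f(k)=kf(1)$.

\dir{$(ii)\Rightarrow(i)$} Taking $x=k=1$ gives $f(0)=0$. Taking $x=k=t$ then gives $f(t)=tf(1)$, so $f(1)>0$. Taking $k=F(x)$ gives \eqref{eq:ATM}. The pairs $(x,F(x))$ and $(x+t,F(x)+t)$ define the same options, so $f(x+t)=f(x)+tf(1)$. Hence $f$ is cash-regular.

\dir{$(i)\Rightarrow(iii)$} Normalize $f(1)=1$. By Lemma \ref{lem:TI}, $f$ is translation invariant. We check condition $(i)$ of Theorem \ref{th:one}.

Fix $A\in\A$ and put $\psi(a)=f(a\one_A)$ and $\chi(a)=-f(-a\one_{A^c})$ for $a\ge0$. These functions are non-negative and non-decreasing, and $\psi(a)+\chi(a)=a$ by translation invariance. For the underlying $a\one_A$, the at-the-money call is $\chi(a)\one_A$ and the put is $\psi(a)\one_{A^c}$. So \eqref{eq:ATM} reads $\psi(\chi(a))=\chi(\psi(a))$. By Lemma \ref{lem:commute}, $\psi$ and $\chi$ are linear. Thus $f$ is proportional on bets.

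Let $x$ be simple and non-constant. Then $\min x\le f(x)\le\max x$. If both inequalities are strict, \eqref{eq:ATM} provides the required strike. Otherwise we may translate $x$ so that $f(x)=0$, and we take any $k\in(\min x,\max x)$. If $\min x=0$, then $(x-k)^+$ and $x\wedge k$ lie between $0$ and $x$. Both cost $0$, so \eqref{eq:cut} holds. If $\max x=0$, then $(x-k)^++k$ and $x\wedge k-k$ lie between $x$ and $0$. Both cost $0$, and \eqref{eq:cut} holds again.
\end{proof}

\subsection{Proof of Theorem \ref{th:markets}}\label{app:markets}

\dir{$(iii)\Rightarrow(ii)\Rightarrow(i)$} Apply the formula in $(iii)$ to $c_{x,k}$, $-p_{x,k}$ and $k$. For $c_{x,k}$, the first limit is that of $x$ and the second is $0$. For $-p_{x,k}$, the first is $0$ and the second is that of $x$. For $k$, both are $0$. So $(ii)$ follows from the parity for the Choquet integral, and $(i)$ is a special case of $(ii)$.

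\dir{$(i)\Rightarrow(iii)$} Normalize $f(1)=1$.

\medskip\noindent\textbf{Step 1.} \emph{On the market $M_b$ of bounded elements of $M$, $f$ is the Choquet integral of a capacity $v$.}

By Lemma \ref{lem:TI}, $f$ is translation invariant on $M_b$. The super-replication price
$$\bar f(y)=\inf\{f(x):x\in M_b,\ x\ge y\},\qquad y\in\B,$$
is finite, monotone and translation invariant, and it agrees with $f$ on $M_b$. By Theorem \ref{th:ATM}, it suffices to show that $\bar f$ satisfies \eqref{eq:cut} at $(y,k)$ for $k=\bar f(y)$.

Given $\eps>0$, choose $u_1\ge y$, $u_2\ge(y-k)^+$ and $u_3\ge y\wedge k$ in $M_b$, each attaining the corresponding infimum within $\eps$. Take $R\ge0$ with $k+R\eps\ge\sup y$ and put
$$x=u_1\wedge(u_2+k)\wedge\big(u_3+R(u_3-k+\eps)^+\big)\in M_b.$$
All three terms dominate $y$; for the third, note that $u_3\ge k$ wherever $y>k$. Hence
$$y\le x\le u_1,\qquad (y-k)^+\le(x-k)^+\le u_2,\qquad y\wedge k\le x\wedge k\le u_3+\eps.$$
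The last inequality holds because $x\le u_3$ where $u_3\le k-\eps$, and $k<u_3+\eps$ elsewhere. So, as $\eps\to0$, the prices $f(x)$, $f((x-k)^+)$ and $f(x\wedge k)$ tend to $\bar f(y)$, $\bar f((y-k)^+)$ and $\bar f(y\wedge k)$. Now \eqref{eq:cut} holds for $x$ at the strike $f(x)\in[k,k+\eps]$. By the Lipschitz property it holds at the strike $k$ up to an error of at most $2\eps$. Letting $\eps\to0$ proves the claim.

\medskip\noindent\textbf{Step 2.} \emph{The formula holds for every $x\in M$.}

Write $C=C_x$, $D=D_x$ and $V(t)=v(x\ge t)$. The functions $C\ge0\ge D$ are non-increasing, so $C(+\infty)$ and $D(-\infty)$ exist and are finite. Layers of $x$ belong to $M_b$, so $f(L_{a,b}x)=\int_a^bV$ and $f(N_{a,b}x)=\int_a^b(V-1)$.

Fix $k\in\R$ and define $k_0=k$ and $k_{n+1}=k_n+C(k_n)$. Applied to $(x-k_n)^+$, \eqref{eq:ATM} gives $C(k_{n+1})+f(N_{k_n,k_{n+1}}x)=0$, that is, $C(k_n)=C(k_{n+1})+\int_{k_n}^{k_{n+1}}V$. Hence $C(k)=\int_k^{k_n}V+C(k_n)$. If $k_n$ has a finite limit $\ell$, then $C(k_n)\to0$. In that case $C=0$ on $[\ell,\infty)$, and $0\le\int_\ell^bV\le C(\ell)=0$ for all $b>\ell$. Whether the limit is finite or not,
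$$C(k)=\int_k^\infty V+C(+\infty).$$

Now define instead $k_0=k$ and $k_{n+1}=k_n+D(k_n)$. Applied to $(x-k_n)\wedge0$, \eqref{eq:ATM} gives $f(L_{k_{n+1},k_n}x)+D(k_{n+1})=0$. Hence $D(k)=\int_{k_n}^k(V-1)+D(k_n)$. If $k_n$ has a finite limit $\ell$, then $D(k_n)\to0$. In that case $D=0$ on $(-\infty,\ell]$, and $0\ge\int_a^\ell(V-1)\ge D(\ell)=0$ for all $a<\ell$. In both cases,
$$D(k)=\int_{-\infty}^k(V-1)+D(-\infty).$$

The integrals in \eqref{eq:choquet} are thus finite, and $C(k)+D(k)+k=\int^Cx\,dv+C(+\infty)+D(-\infty)$ for every $k$. At $k=f(x)$, the left side equals $f(x)$ by \eqref{eq:ATM}. \qed

\subsection{Proof of Theorem \ref{th:listed}}\label{app:listed}

\dir{$(i)\Rightarrow(ii)$} A non-arithmetic set has at least two elements and generates a dense subgroup of $\R$. By Lemma \ref{lem:group}, $f$ is cash-regular and satisfies the parity at all strikes. Theorem \ref{th:ATM} applies.

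\dir{$(ii)\Rightarrow(i)$} If $K\subseteq h\Z$, the rule $f(x)=h\lceil x(\omega_0)/h\rceil$ is monotone and satisfies PCP$_K$. It is not positively homogeneous.

\dir{Last assertion} By Lemma \ref{lem:group}, $h\Z\subseteq S=T$. So for $y\ge0$ with values in $h\Z$,
$$f(y)=f((y-h)^+)+f(y\wedge h)=f((y-h)^+)+hv(y\ge h).$$
By induction, and by translation by multiples of $h$, we get $f(y)=\int^Cy\,dv$ for every claim $y$ with values in $h\Z$. For $y=h\lfloor x/h\rfloor$, both $f(x)$ and $\int^Cx\,dv$ then lie in $[f(y),f(y)+f(h)]$. \qed

\subsection{Proofs of Proposition \ref{prop:AF} and Theorem \ref{th:nomon}}\label{app:nomon}

\begin{proof}[Proof of Proposition \ref{prop:AF}]
Positive homogeneity is clear, and $f$ is arbitrage free because $f(x)\ge x(\omega_0)$. Let $Z=\overline{x(\Omega)}$. Apart from the point $0$, the closures of the ranges of $c_{x,k}$ and $-p_{x,k}$ are $(Z-k)\cap(0,\infty)$ and $(Z-k)\cap(-\infty,0)$. This gives the parity, and shows that $C_x(k)=(x(\omega_0)-k)^++\lambda(Z\cap(k,\infty))$ is Lipschitz.

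A game representing $f$ would be $v(A)=f(\one_A)=\one_A(\omega_0)$, whose Choquet integral is $x(\omega_0)$. But an infinite $\sigma$-algebra contains a countably infinite partition of $\Omega$ into non-empty events. So some claim $x$ has range $\mathbb{Q}\cap[0,1]$, and for it $f(x)=x(\omega_0)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nomon}]
Recall that a function $V$ with finite one-sided limits $V(k\pm)$ everywhere is locally Riemann integrable, and that its indefinite integral has one-sided derivatives $V(k\pm)$. Together with \eqref{eq:CD}, this proves $(ii)\Rightarrow(i)$. Assume now $(i)$, and let $v(A)=f(\one_A)$.

\medskip\noindent\textbf{Step 1.} \emph{$f$ is translation invariant, $f(a\one_A)=av(A)$ for $a\ge0$, and}
\begin{equation}\label{eq:layer}
f(L_{a,b}x)=C_x(a)-C_x(b)\quad\text{for all $x$ and }a\le b.
\end{equation}

By Lemma \ref{lem:group}, $S=T$ is a dense group. Given $y$ and a bounded interval $J$, choose $\tau\in T$ with $y+t+\tau\ge0$ for all $t\in J$. Then $f(y+t)=C_y(-t-\tau)-f(\tau)$ on $J$. Call curves are continuous, so $t\mapsto f(y+t)$ is continuous for every $y$. Hence $T$ is closed and $S=T=\R$. The map $t\mapsto f(t)$ is additive and continuous, so $f$ is translation invariant, and \eqref{eq:cut} holds for all claims and strikes.

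Applying \eqref{eq:cut} to $(x-a)^+$ at the strike $b-a$ gives \eqref{eq:layer}. Applying it to multiples of $\one_A$ shows that $a\mapsto f(a\one_A)$ is additive on $\R_+$. This map is continuous, because $f(a\one_A)=C_{R\one_A}(R-a)$ for $0\le a\le R$. So it is linear.

\medskip\noindent\textbf{Step 2.} \emph{For every $x$, the function $V(t)=v(x\ge t)$ has one-sided limits $V(k\pm)=-C_x'(k\pm)$ at every $k$.}

Replacing $x$ by $x-k$, we may take $k=0$. By \eqref{eq:layer} and right differentiability, every claim $z$ satisfies
\begin{equation}\label{eq:slope}
\frac{f(L_{\alpha_n,\beta_n}z)}{\beta_n-\alpha_n}\to-C_z'(0+)\quad\text{whenever }0<\alpha_n<\beta_n\to0\text{ and }\alpha_n/\beta_n\to0.
\end{equation}
We construct one claim whose layers near $0$ are alternately layers of $x$ and bets on the level sets of $x$.

Let $t_n>0$, $n\ge1$, satisfy $t_{n+1}\le t_n/(n+1)^2$. Every positive sequence tending to $0$ has such a subsequence, so it suffices to prove that $V(\pm t_n)\to-C_x'(0\pm)$. Put
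$$r_n=\sum_{m>n}mt_m\le\frac{2t_n}{n+1},\qquad a_n=t_n+r_n,\qquad b_n=a_n+nt_n.$$
Then $b_{n+1}=t_{n+1}+r_n<a_n$, and $b_n$, $a_n/b_n$ and $b_{n+1}/a_n$ all tend to $0$. Consider the claim
$$y=x+\sum_{n\ge1}nt_n\one_{\{x\ge t_n\}}.$$
We have $y<a_n$ on $\{x<t_n\}$, $y\ge b_n$ on $\{x\ge t_n\}$, and $y=x+r_n$ on $\{t_{n+1}\le x<t_n\}$. Therefore
$$L_{a_n,b_n}y=(b_n-a_n)\one_{\{x\ge t_n\}},\qquad L_{b_{n+1},a_n}y=L_{t_{n+1},t_n}x.$$
By \eqref{eq:slope} and Step 1, the first identity gives $V(t_n)\to-C_y'(0+)$. Since $a_n-b_{n+1}=t_n-t_{n+1}$, the second gives $C_y'(0+)=C_x'(0+)$.

For the left limit, take $\tilde y=x-\sum_{n\ge1}nt_n\one_{\{x<-t_n\}}$. Then
$$L_{-b_n,-a_n}\tilde y=(b_n-a_n)\one_{\{x\ge-t_n\}},\qquad L_{-a_n,-b_{n+1}}\tilde y=L_{-t_n,-t_{n+1}}x.$$
The left-hand version of \eqref{eq:slope} gives $V(-t_n)\to-C_{\tilde y}'(0-)=-C_x'(0-)$.

\medskip\noindent\textbf{Step 3.} \emph{Conclusion.}

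By Step 2, the function $k\mapsto C_x(k)-\int_k^\infty V$ has derivative $0$ everywhere. It vanishes for $k>\sup x$, hence for all $k$. Taking $k<\inf x$ gives $f(x)=C_x(k)+kv(\Omega)=\int^Cx\,dv$.

Let $(A_n)_{n\ge1}$ be a monotone sequence of events and $x=\sum_n2^{-n}\one_{A_n}$. If the sequence increases, then $A_n=\{x\ge2^{1-n}\}$. If it decreases, then $A_n=\{x\ge1-2^{-n}\}$. In both cases $v(A_n)$ converges by Step 2. So $v$ is regulated, and $(ii)$ holds.

It remains to prove the last assertion. The call curves of a Choquet pricing rule are convex by \eqref{eq:CD}. Conversely, convex call curves have finite one-sided derivatives, so under PCP$_K$ we have $f=\int^C\cdot\,dv$. For $A\subseteq A'$, the call curve of $\one_A+\one_{A'}$ has slope $-v(A')$ on $(0,1)$ and slope $-v(A)$ on $(1,2)$. Convexity gives $v(A)\le v(A')$, so $v$ is a capacity.
\end{proof}

\end{document}
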